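# A crossing-change proof of 2-periodicity for the instanton homology of Mazur boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daemi, Lidman, Miller Eismeier and Saveliev proved that the instanton Floer homology of the boundary of a Mazur manifold is 2-periodic with any coefficients. Their proof constructs a new exact triangle and requires an analysis of reducible instantons. We deduce the theorem from Floer's original exact triangle and the five lemma, by changing crossings of the attaching circle.

## 1. Introduction

A *Mazur manifold* is obtained from $S^1\times D^3$ by attaching a 2-handle along a knot that generates $H_1(S^1\times S^2)$. Its boundary $Y$ is an integer homology sphere, and so has $\mathbb Z/8$-graded instanton homology $I_*(Y)$ [F1].

**Theorem** ([DLMS, Theorem 1.1]). *If $Y$ is the boundary of a Mazur manifold, then $I_k(Y;R)\cong I_{k+2}(Y;R)$ for all $k$ and all rings $R$.*

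**Previous work.** Frøyshov proved that $I_*(Y;R)$ is 4-periodic for every homology sphere when $2$ is invertible in $R$ [Fr, Theorem 2].

The only earlier proof of the Theorem that I know is the one in [DLMS]. It considers two cobordism maps $a,b\colon I_*(Y)\to I_*(Y')$, of degrees $0$ and $2$, where $Y'$ is obtained by raising the framing of the 2-handle by one. Floer's exact triangle shows at once that $a$ is an isomorphism, as was observed in [DLM].

The difficulty is to show that $b$ is an isomorphism. The third term of its triangle would be $S^1\times S^2$ with the trivial bundle, which Floer's theorem does not allow. So [DLMS] redoes the proof of the triangle in that setting. This takes one- and two-parameter families of metrics, index bounds on eleven 4-manifolds, and a case analysis of broken reducible instantons.

**What is new.** We keep the maps $a$ and $b$ and give a short formal proof that $b$ is an isomorphism. A crossing change of the attaching circle gives an exact triangle whose third term is $0$-surgery on a crossing circle. After that surgery the bundle is nontrivial on a torus, so Floer's theorem *does* apply to $b$ and shows that it is an isomorphism there. By the five lemma, invertibility of $b$ is unaffected by crossing changes. This reduces the problem to $Y=S^3$.

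No new exact triangle is needed, and no moduli space has to be examined. The separate result of [DLMS] on Chern–Simons filtrations (their Theorem 1.3) is not considered here.

The tools are classical. Crossing circles and their genus one Seifert surfaces are used in Casson's work [AM] and in Floer's [F2, BD]; see [L] for a recent use. Frøyshov also used the exact triangle to prove his periodicity theorem.

## 2. Standard facts

A *pair* $(Z,w)$ is a closed connected oriented 3-manifold $Z$ with a closed 1-submanifold $w$. It specifies an $SO(3)$-bundle whose class $w_2$ is dual to $w$. In the same way, a properly embedded surface specifies a bundle on a cobordism [KM, §4].

Call a pair *odd* if some closed oriented surface in $Z$ meets $w$ transversely in an odd number of points. Call it *admissible* if it is odd or if $Z$ is a homology sphere. An admissible pair has an instanton homology group $I(Z,w)$ [F1, F2]. If $Z$ is a homology sphere, the bundle is trivial and $I(Z,w)\cong I_*(Z)$. Coefficients are $\mathbb Z$ until the last step of the proof.

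**(A) Vanishing.** We have $I(S^3,w)=0$. We also have $I(Z,w)=0$ if an embedded 2-sphere meets $w$ transversely in an odd number of points. In both cases the bundle has no irreducible flat connection.

**(B) Cobordism maps** ([D, Chapter 5], [BD], [S, §4]). We use only connected cobordisms $(X,c)$ between admissible pairs such that either

- at least one end is odd, or
- both ends are homology spheres, $H_1(X)=0$, and $X$ is negative definite.

Such a cobordism induces a homomorphism $I(X,c)$. Up to sign, this map depends only on the diffeomorphism type of $(X,c)$ relative to the boundary, and it respects composition. In the second case the index formula gives its degree as $-2\,\hat c\cdot\hat c \pmod 8$, where $\hat c$ is the oriented surface $c$ capped off by Seifert surfaces (see [DLM, Proposition 3.4]).

**(C) Floer's exact triangle.** Let $K\subset Z\setminus w$ be a knot with framing $\lambda$ and meridian $\mu$. Its *triad* is the cyclically ordered triple
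$$(Z^0,Z^1,Z^2)=\bigl(Z,\ Z_\lambda(K),\ Z_{\lambda+\mu}(K)\bigr).$$
Let $K^i\subset Z^i$ be the core of the filling solid torus, so that $K^0=K$. Let $X^i\colon Z^i\to Z^{i+1}$ be the standard cobordism given by a 2-handle along $K^i$, for $i\in\mathbb Z/3$.

Now *mark* any one of the three manifolds, say $Z^m$. Put $w^m=w\cup K^m$, and put $w^i=w$ for $i\ne m$. Let $c^i\subset X^i$ be $[0,1]\times w$, together with

- the cocore disk of the handle, if $X^i$ ends at $Z^m$;
- the core disk of the handle, if $X^i$ starts at $Z^m$.

In both cases the disk has boundary $K^m$.

> **Floer's theorem** ([F2], [BD], [S, Theorem 2.1]). If all three pairs $(Z^i,w^i)$ are admissible, then the maps $I(X^i,c^i)$ form an exact sequence
> $$\cdots\to I(Z^0,w^0)\to I(Z^1,w^1)\to I(Z^2,w^2)\to I(Z^0,w^0)\to\cdots$$

The bundles on the cobordisms are discussed in [S, §3] and [LY, §3]. Note that each $(X^i,c^i)$ is a product over the exterior of $K$.

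## 3. The proof

Put $N=S^1\times S^2$, and let $J\subset N$ be a framed knot generating $H_1(N)$. Write $(N,Y,Y')$ for its triad. Then $Y$ and $Y'$ are homology spheres, and the boundary of every Mazur manifold arises as such a $Y$.

Let $W\colon Y\to Y'$ be the cobordism in the triad. Let $C\subset W$ be its cocore disk, and let $J'=\partial C\subset Y'$. The handle of $W$ has framing $-1$, because raising this framing by one produces $N$ and so gives the Seifert framing. Thus $H_1(W)=0$, the intersection form of $W$ is $(-1)$, and $\hat C$ generates $H_2(W)$. By (B), the maps
$$a_J=I(W,\emptyset)\colon I(Y)\to I(Y'),\qquad b_J=I(W,C)\colon I(Y)\to I(Y',J')\cong I(Y')$$
have degrees $0$ and $2$ respectively.

Apply (C) to $J$, with $w=\emptyset$ and $N$ marked. The sphere $\{\mathrm{pt}\}\times S^2$ meets $J$ an odd number of times. So $(N,J)$ is admissible, and $I(N,J)=0$ by (A). Hence **$a_J$ is an isomorphism**.

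To treat $b_J$, let $D\subset N$ be an embedded disk whose interior meets $J$ transversely in two points of opposite sign, with boundary $U$ disjoint from $J$. Measure framings of $U$ relative to $D$. The standard diffeomorphism $N_{-1}(U)\cong N$ takes $J$ to a framed knot $\tilde J$, which is obtained from $J$ by a right-handed full twist along $D$. This knot again generates $H_1(N)$.

**Lemma.** *The map $b_J$ is an isomorphism if and only if $b_{\tilde J}$ is.*

*Proof.* Since $U$ lies in the exterior of $J$, it is a knot in each of $N$, $Y$ and $Y'$. For $r\in\{-1,0\}$, let $N_r$, $Y_r$, $Y'_r$ be the results of $r$-surgery on $U$. Then $(N_r,Y_r,Y'_r)$ is the triad of $J\subset N_r$. For $r=-1$ this is the triad of $\tilde J$, so $Y_{-1}$ and $Y'_{-1}$ are homology spheres. For $r=0$, let $u$ denote the core of the solid torus that replaces the neighbourhood of $U$.

*Step 1: after $0$-surgery on $U$, the map $b$ is an isomorphism.* Remove from $D$ two small disks around $D\cap J$, and join the resulting circles by a tube along an arc of $J$. The two intersection points have opposite signs, so this gives an orientable genus one surface in the exterior of $J$, with boundary $U$. After $0$-surgery on $U$ it caps off to a torus that meets $u$ once and still lies in the exterior of $J$. Therefore the three pairs
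$$(N_0,u),\qquad (Y_0,u),\qquad (Y'_0,u\cup J')$$
are all odd.

So (C) applies to $J\subset N_0$, with $w=u$ and $Y'_0$ marked. It gives an exact sequence
$$I(N_0,u)\longrightarrow I(Y_0,u)\xrightarrow{\ b_0\ } I(Y'_0,u\cup J')\longrightarrow I(N_0,u).$$
In $N_0$ the disk $D$ itself caps off to a sphere that meets $u$ once. Hence $I(N_0,u)=0$ by (A), and $b_0$ is an isomorphism.

*Step 2: the five lemma.* Apply (C) to the $(-1)$-framed knot $U$, with the $0$-surgery marked. Do this once in $Y$ with $w=\emptyset$, and once in $Y'$ with $w=J'$. Each of the six pairs is admissible, since it is either a homology sphere or one of the odd pairs of Step 1. We obtain the exact rows of the 3-periodic diagram
$$
\begin{array}{ccccccccc}
\cdots\to & I(Y) & \to & I(Y_{-1}) & \to & I(Y_0,u) & \to & I(Y) & \to\cdots\\[3pt]
 & \big\downarrow{\scriptstyle b_J} & & \big\downarrow{\scriptstyle b_{\tilde J}} & & \big\downarrow{\scriptstyle b_0} & & \big\downarrow{\scriptstyle b_J} & \\[3pt]
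\cdots\to & I(Y',J') & \to & I(Y'_{-1},J') & \to & I(Y'_0,u\cup J') & \to & I(Y',J') & \to\cdots
\end{array}
$$

Every 3-manifold here is the exterior of $J\cup U$ filled with two disjoint solid tori, one for $J$ and one for $U$.

- The two vertical cobordisms of a square attach the same handle in the solid torus for $J$, and both carry its cocore disk.
- The two horizontal cobordisms of a square attach the same handle in the solid torus for $U$, and both carry the same surface there. From left to right, that surface is empty, the cocore, and the core.

Outside the solid torus in question, each cobordism and its surface are products. So the two ways round a square attach the same two disjoint handles in opposite orders, and they give the same cobordism with the same surface.

These composites are of the kinds allowed in (B). In the first square the composite joins homology spheres and has $H_1=0$ and intersection form $(-1)\oplus(-1)$. In the other two squares it has an odd end. Hence every square commutes up to sign.

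Signs do not affect the five lemma. Since $b_0$ is an isomorphism, $b_J$ is an isomorphism if and only if $b_{\tilde J}$ is. ∎

*Proof of the Theorem.* Call a knot $J$ generating $H_1(N)$ *good* if $b_J$ is an isomorphism for every framing of $J$. The knot $S^1\times\{\mathrm{pt}\}$ is good: for every framing we have $Y\cong Y'\cong S^3$, so the source and target of $b_J$ are both zero.

If two knots differ by a crossing change, then one of them is obtained from the other by a right-handed full twist along a disk $D$ as above. The twist matches their framings bijectively. By the Lemma, one knot is good if and only if the other is.

Since $\pi_1(N)=H_1(N)=\mathbb Z$, any knot generating $H_1(N)$ is, when suitably oriented, homotopic to $S^1\times\{\mathrm{pt}\}$. A generic homotopy is a finite sequence of isotopies and crossing changes. So every such knot is good, and **$b_J$ is always an isomorphism**. This gives isomorphisms
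$$a_J^{-1}\,b_J\colon I_k(Y;\mathbb Z)\xrightarrow{\ \cong\ } I_{k+2}(Y;\mathbb Z)\qquad\text{for all }k.$$

Finally, the Floer complex is a complex of free abelian groups. For any ring $R$, the universal coefficient theorem therefore gives an isomorphism of $R$-modules
$$I_k(Y;R)\cong \bigl(I_k(Y;\mathbb Z)\otimes R\bigr)\oplus \operatorname{Tor}\bigl(I_{k-1}(Y;\mathbb Z),R\bigr).$$
The right side is 2-periodic in $k$, so $I_k(Y;R)\cong I_{k+2}(Y;R)$. ∎
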